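\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thr}{Theorem}
\newtheorem{lem}[thr]{Lemma}
\newtheorem{conj}[thr]{Conjecture}
\newtheorem{claim}[thr]{Claim}
\theoremstyle{definition}
\newtheorem{defn}[thr]{Definition}
\numberwithin{equation}{section}

\def\A{\mathcal{A}}
\def\X{\mathcal{X}}
\def\V{\mathcal{V}}
\def\F{\mathbb{F}}
\def\DD{\mathbb{D}}
\def\fa{\mathfrak{a}}
\def\fk{\mathfrak{k}}
\def\Mat{\mathrm{Mat}}
\def\ev{\mathrm{ev}}

\begin{document}

\title{A rank bound for the length of matrix algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the algebra generated by any set of $n\times n$ matrices over a field is spanned by the words of length at most
$$\tfrac14\left(3\sqrt{8n^2+1}-9\right),$$
which is slightly below the recent bound $3n/\sqrt2-2$. For an irreducible variety of rank-$r$ idempotents generating the full matrix algebra, we get the bound $3r/\sqrt2$, regardless of $n$. It follows that a generating set with irreducible separable generic minimal polynomial has length at most $\max\{2n-2,\ 3n/\sqrt2-3n^{1/3}\}$ and satisfies Paz's conjecture if $n<200$.
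\end{abstract}

\maketitle

For a set $S$ of $n\times n$ matrices over a field $\F$, let $\F S^{\leqslant k}$ be the linear span of all products of at most $k$ elements of $S$. The empty product is the identity matrix, and all algebras are unital.

\begin{defn}
The \textit{length} $\ell(S)$ is the first index $k$ at which the chain of spaces $\F S^{\leqslant k}$ reaches the algebra generated by $S$.
\end{defn}

Paz~\cite{Paz} gave a quadratic upper bound on the length and asked for the following, which would be optimal.

\begin{conj}\label{conjPaz}
Every set $S\subset\Mat_n(\F)$ satisfies $\ell(S)\leqslant 2n-2$.
\end{conj}

Pappacena~\cite{Papp} lowered the general bound to $O(n^{3/2})$, Shitov~\cite{Sh} lowered it to $2n\log_2n+4n-4$, and Sprung~\cite{Sp} saved a further term of order $n\log\log n$. Very recently, Vorotnikov, Glebskii, Shipova and Afanasev~\cite{VGSA} proved that $\ell(S)\leqslant 3n/\sqrt2-2$ for every generating set of $\Mat_n(\F)$. We sharpen this estimate by a short argument, which also applies with the size of the matrices replaced by their rank.

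\begin{thr}\label{thrlen}
Every set $S\subset\Mat_n(\F)$ satisfies
$$\ell(S)\leqslant\frac{3\sqrt{8n^2+1}-9}{4}=\frac{3n}{\sqrt2}-\frac94+O\left(\frac1n\right).$$
\end{thr}

\begin{thr}\label{thrrank}
Let $\F$ be algebraically closed, and let $\X$ be an irreducible variety of idempotents of rank $r$ that generates $\Mat_n(\F)$. Then $\ell(\X)\leqslant 2r$ if $r\leqslant 9$, and $\ell(\X)\leqslant 3\sqrt{(r^2-1)/2}$ if $r\geqslant10$.
\end{thr}

If $s_1,\ldots,s_m$ is a basis of the span of $S$, then the \textit{generic minimal polynomial} of $S$ is the minimal polynomial of $\xi_1s_1+\ldots+\xi_ms_m$ over $\overline{\F}(\xi_1,\ldots,\xi_m)$. Theorem~\ref{thrrank} gives an unbounded saving when this polynomial is irreducible and separable.

\begin{thr}\label{thrirr}
Assume that $S$ generates $\Mat_n(\F)$ and that its generic minimal polynomial is irreducible and separable, of degree $\delta$. Then
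$$\ell(S)\leqslant\max\left\{2n-2,\ 3n/\sqrt2-3n^{1/3}\right\}.$$
Moreover, $\ell(S)\leqslant 2n-2$ if $\delta\geqslant n/9$ or $n<200$.
\end{thr}

We do not prove Conjecture~\ref{conjPaz}, and we do not lower the coefficient $3/\sqrt2$. For unrestricted $S$, our gain over the uniform bound of~\cite{VGSA} is in the additive constant only. That paper also contains finer estimates depending on $\delta$, which settle the conjecture for generating sets when $n\leqslant33$ or $n\leqslant 43$ is odd, and Theorem~\ref{thrlen} does not supersede them.

Two of our steps have close counterparts in~\cite{VGSA}: a repeated value of a rank produces an auxiliary representation, and normal words control the growth of its image. The way we count dimensions is modelled on the results of Macaulay and Davis on Hilbert functions of points in the plane, see~\cite{Dav}. The additional ingredients are the simple module of Lemma~\ref{lemsimple} and the elimination argument of Claim~\ref{clelim}.

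\section{Warm-up}

Here we deduce Theorem~\ref{thrirr} from Theorem~\ref{thrrank}, and then we describe the construction used in the remaining proofs. Lengths do not change under field extensions, so from now on $\F$ is algebraically closed. We also assume $n\geqslant2$, as the case $n=1$ is trivial.

\begin{proof}[Proof of Theorem~\ref{thrirr}]
Let $q(\xi,t)\in\F[\xi,t]$ be the minimal polynomial of $s(\xi)=\sum\xi_is_i$. The pairs $(\xi,\theta)$ such that $\theta$ is a simple root of $q(\xi,t)$ form an irreducible variety. For such a pair, the spectral projector of $s(\xi)$ at $\theta$ is $q_1(s(\xi))/q_1(\theta)$ with $q_1=q(\xi,t)/(t-\theta)$. So the closure $\X$ of the set of these projectors is an irreducible variety of idempotents contained in $\F S^{\leqslant\delta-1}$. Their rank is $r=n/\delta$, because the characteristic polynomial of $s(\xi)$ is a power of $q$. A general $s(\xi)$ is a linear combination of its spectral projectors, so $\X$ generates $\Mat_n(\F)$, and
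$$\ell(S)\leqslant(\delta-1)\,\ell(\X).$$

If $r\leqslant9$, this is at most $2n-2r$. Otherwise, with $\lambda=3/\sqrt2$, we get
$$\ell(S)\leqslant\lambda\left(r-\frac1{2r}\right)\left(\frac nr-1\right)=\lambda\left(n-\frac{n}{2r^2}-r+\frac1{2r}\right)\leqslant\lambda n-3n^{1/3},$$
since $n/(2r^2)+r\geqslant1.5\,n^{1/3}$.

Now let $n<200$. If $10\leqslant r\leqslant12$, then $\ell(\X)\leqslant2r+1$ and $\delta\leqslant19\leqslant2r-1$, so $(\delta-1)(2r+1)\leqslant2n-2$. If $r\geqslant13$, then $\delta\leqslant15$, so $\lambda r(\delta-1)\leqslant2n-0.3r<2n-2$.
\end{proof}

We will prove Theorems~\ref{thrlen} and~\ref{thrrank} together. Let $\X$ be a closed irreducible subvariety of $A=\Mat_n(\F)$ that generates $A$. We use a parameter $h$ to distinguish two situations:
\begin{itemize}
\item[($h=0$)] $\X$ is a linear space containing the identity matrix, and $r=n$;
\item[($h=1$)] $\X$ consists of idempotents of rank $r$.
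\end{itemize}
Let $E$ be the span of $\X$, and let $R=\bigoplus R_i$ be the tensor algebra of $E$. We denote by $\pi:R\to A$ the evaluation map and by $I$ its kernel. Tensor products are over $\F$ unless stated otherwise.

Let $x_i,y_i$, $i\in\mathbb{Z}$, be independent generic points of $\X$. The coordinates of all the $x_i$ generate a field $K_1$, those of all the $y_i$ generate a field $K_2$, and together they generate a field $K$. Let $\sigma$ be the automorphism of $K$ that sends $x_i$ to $x_{i+1}$ and fixes $K_2$, and let $\tau$ send $y_i$ to $y_{i+1}$ and fix $K_1$. The formulas
$$Xu=x_1\,\sigma(u),\qquad Yu=\tau(u)\,y_1$$
define commuting operators on $\A=R\otimes K$ and on $A\otimes K$. Both spaces become left modules over the skew polynomial ring $D=K[X,Y]$, in which $Xf=\sigma(f)X$ and $Yf=\tau(f)Y$ for $f\in K$. Note that $X^aY^b1=x_1\cdots x_a\,y_b\cdots y_1$. We put
$$T=K[Y],\qquad b_a=x_1\cdots x_a,\qquad g=x_1^h,\qquad B=X^hY^h1=x_1^hy_1^h\in\A.$$

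By a \textit{permutation} we mean an automorphism of $K$ that permutes the $x_i$ and fixes $K_2$. Permutations commute with $Y$, and their fixed field in $K_1$ is $\F$.

\begin{lem}\label{lemperm}
Let a $K$-subspace $U$ of $\A$ or $A\otimes K$ be stable under the permutations fixing $x_1,\ldots,x_N$. If $b_{N+j}u\in U$, where $u$ does not involve $x_{N+1},\ldots,x_{N+j}$, then $b_NR_ju\subset U$.
\end{lem}

\begin{proof}
We can replace $x_{N+1},\ldots,x_{N+j}$ by any distinct unused generic points. Any $\dim E$ such points form a basis of $E\otimes K$, so multilinearity gives the result.
\end{proof}

The space $M=x_1(A\otimes K)y_1$ is a $D$-module of dimension $r^2$ over $K$. Since $E$ generates $A$, we have $EAE=A$, and therefore
\begin{equation}\label{eqhull}
M\subset\F\X^{\leqslant j}\otimes K\quad\mbox{implies}\quad\ell(\X)\leqslant j.
\end{equation}

\begin{lem}\label{lemsimple}
The $D$-module $M$ is simple. As a $T$-module, it is a sum of simple modules of dimension $r$.
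\end{lem}

\begin{proof}
Any non-empty product of the matrices $x_i,y_i$ has rank $r$, as we see by specializing all factors to one idempotent of rank $r$. Hence $X$ and $Y$ are injective on $M$.

Let $U\subset M$ be a non-zero subspace with $XU\subset U$. Then $U=X^NU$ for all $N$. So $U$ has a basis that involves, apart from the $y_i$, only $x_1,\ldots,x_N$, for some $N\geqslant 1$. Let $u$ be a member of this basis, and put $u'=\sigma^{-N}(u)$. A permutation fixing $x_1,\ldots,x_{N+j}$ takes $X^{N+j}u$ to $b_{N+j}u'$. By Lemma~\ref{lemperm}, the space $U$ contains
$$b_N(A\otimes K)u'=x_1(A\otimes K)u'.$$

For $v\in\F^n$ with $x_1v\neq0$, let $M_v$ be the set of matrices in $M$ whose columns are multiples of $x_1v$. The $M_v$ are $T$-submodules of dimension $r$ with sum $M$. The mirror image of the above argument shows that they are simple. Finally, $x_1(A\otimes K)u'$ meets every $M_v$ non-trivially, so a non-zero $D$-submodule contains them all.
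\end{proof}

In particular, $M=D\pi(B)$. Let $D_{\leqslant k}$ consist of the operators of total degree at most $k$, and put
$$\fa_k=\{P\in D_{\leqslant k}:\ \pi(PB)=0\},\qquad d_k=\dim_K\, D_{\leqslant k}\pi(B)/D_{\leqslant k-1}\pi(B),$$
so that $\sum d_k=r^2$. We order the monomials $X^aY^b$ by degree and then by $a$. Exactly $k+1-d_k$ monomials of degree $k$ are leading monomials of elements of $\fa_k$. Multiplying a non-empty set of such monomials by $X$ and $Y$ gives a strictly larger set, so
\begin{equation}\label{eqmac}
d_k\leqslant k\quad\mbox{implies}\quad d_{k+1}\leqslant d_k.
\end{equation}
Our plan is to show that, once $k$ is about $2c$ or more, the sequence $d_k$ cannot repeat a value $c<r$ unless $\ell(\X)$ is at most about $k+c$. The graph of $d_k$ then lies above a trapezoid with base about $\ell(\X)$ and height about $\ell(\X)/3$, whose area cannot exceed $r^2$.

\section{The proofs of Theorems~\ref{thrlen} and~\ref{thrrank}}

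The operator $Y$ raises the degree of every non-zero element of $\A$ by exactly one. So $\A$ is a torsion-free $T$-module, and it embeds in the vector space $\V=\DD\otimes_T\A$ over the skew field of fractions $\DD$ of $T$. Left multiplication by $R\otimes K_1$ extends to $\V$ and is $\DD$-linear, while $X$ and the permutations extend semilinearly. Spans and dimensions in $\V$ are taken over $\DD$.

We write $\V_i$ for the span of $R_{\leqslant i}$. For an ideal $J$ of $R$, we put $J_j=(J\cap R_{\leqslant j})\otimes K$, and we denote the span of $J_j$ by $Z_j(J)$. Both $X$ and left multiplication by $E$ map $Z_j(J)$ into $Z_{j+1}(J)$.

\begin{claim}\label{clhorner}
{\upshape(a)} If $u\in T\A_{\leqslant j}\cap Z_j(J)$, then $u\in\A_{\leqslant j-1}+TJ_j$.

{\upshape(b)} Elements of $\A_{\leqslant j}$ that are independent over $K$ modulo $\A_{\leqslant j-1}+J_j$ are independent over $\DD$ modulo $Z_j(J)$.
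\end{claim}

\begin{proof}
We first check that $\sum_{i=0}^eY^iv_i\in TJ_j$ with $v_i\in\A_{\leqslant j}$ implies $v_e\in\A_{\leqslant j-1}+J_j$. Write $\sum_iY^i(v_i-z_i)=0$ with $z_i\in J_j$ and with $v_i=0$ for $i>e$. Put $w_a=\sum_{i\geqslant a}Y^{i-a}(v_i-z_i)$. We have $w_0=0$ and $Yw_{a+1}=w_a-v_a+z_a$, so every $w_a$ lies in $\A_{\leqslant j-1}$ by induction. Also, $w_e-v_e$ lies in $J\otimes K$, and hence in $J_j$.

To get (b), apply this to a dependence with cleared denominators. To get (a), write $u\equiv\sum_{i=0}^eY^iv_i$ modulo $TJ_j$ with $e$ minimal. Since $tu\in TJ_j$ for a non-zero $t\in T$, we have $v_e\in\A_{\leqslant j-1}+J_j$. This contradicts minimality unless $e=0$.
\end{proof}

\begin{claim}\label{clspec}
Let $w_1,\ldots,w_s\in R$, and let $b_Nw_1,\ldots,b_Nw_s$ be dependent modulo $Z_j(J)$. They stay dependent if we replace $x_1,\ldots,x_N$ by any points of $\X$, or if we replace each of $x_2,\ldots,x_N$ by $x_1$.
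\end{claim}

\begin{proof}
Let $K_0$ be $\F$ in the first case and $\F(x_1)$ in the second, and put $T_0=K_0K_2[Y]$. Only finitely many of the remaining $x_i$ occur in the dependence. Let $\mathcal{O}$ be the noetherian domain generated over $K_0$ by their coordinates, and let $\mathfrak{m}$ be the ideal of a $K_0$-point extending our substitution.

After clearing denominators, we get a relation modulo $TJ_j$ with coefficients in $T_0\otimes_{K_0}\mathcal{O}$. By Krull's intersection theorem, there is a largest $\nu$ such that all coefficients lie in $T_0\otimes_{K_0}\mathfrak{m}^\nu$. We reduce the relation modulo $\mathfrak{m}^{\nu+1}$ and apply a $K_0$-linear form on $\mathfrak{m}^\nu/\mathfrak{m}^{\nu+1}$ that does not kill all coefficients.
\end{proof}

\begin{claim}\label{clgrowth}
If $PB\in J\otimes K$ for some non-zero $P\in D$, then $R/J$ has Gelfand--Kirillov dimension at most one.
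\end{claim}

\begin{proof}
Write $P=\sum_{a=0}^\nu t_aX^a$ with $t_a\in T$ and $t_\nu\neq0$. Put $N=\nu+h$ and $l=\deg P+2h-N$. The relations $X^iPB\in J_{N+i+l}$ show by induction that $b_{N+i}$ lies in the span of $b_h,\ldots,b_{N-1}$ modulo $Z_{N+i+l}(J)$. By Lemma~\ref{lemperm}, so does $b_NR_i$. As an alphabet, we take a basis of $E$ contained in $\X$. By Claim~\ref{clspec}, the span of $R_{N+i}$ has dimension at most $C=\nu(\dim E)^N$ modulo $Z_{N+i+l}(J)$.

Order words by length and then lexicographically. Call a word \textit{normal} if it is not a combination of smaller words modulo $J$. Let $q_1<\ldots<q_s$ be the prefixes of length $N+i$ of the normal words of length $N+i+l$, and let $q_aw$ be one of these normal words. It does not occur in the normal form of $Y^lq_{a'}$ for $a'<a$. It does occur in that of $Y^lq_a=q_ay_l\cdots y_1$, because the coefficients of $y_l\cdots y_1$ are independent over $\F$. Claim~\ref{clhorner}(b) now gives $s\leqslant C$. So the number of normal words of a given length is bounded.
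\end{proof}

In Claims~\ref{clplateau}--\ref{cllength}, we write $Z_j$ for $Z_j(I)$, and we fix integers $k,c$ such that
\begin{equation}\label{eqflat}
d_k=d_{k+1}=c,\qquad 0<c<r,\qquad k\geqslant\max\{c,\ 2c-2+h\}.
\end{equation}

\begin{claim}\label{clplateau}
There is a $j\in[k+2h,\,k+2h+c]$ such that
\begin{itemize}
\item[(i)] $g\V_k$ is spanned by $b_h,\ldots,b_{h+c-1}$ modulo $Z_j$;
\item[(ii)] $g\V_k\cap Z_{j+1}\subset Z_j$;
\item[(iii)] $\V_{k+1}\subset\V_k+Z_{j+1-h}$.
\end{itemize}
\end{claim}

\begin{proof}
The space $\fa_k$ contains $k+1-c$ operators whose leading monomials have distinct exponents of $X$. These operators are independent over $T$. As $X^aB=Y^hb_{h+a}$, the span $U$ of $b_h,\ldots,b_{h+k}$ has dimension at most $c$ modulo $Z_{k+2h}$. Hence
$$U\cap Z_j=U\cap Z_{j+1}$$
for some $j$ in the stated interval.

Let $\mu\leqslant c$ be minimal such that $b_{h+\mu}$ lies in the span of $b_h,\ldots,b_{h+\mu-1}$ modulo $Z_j$. We apply $X$ to this relation repeatedly, each time using the displayed equality to return from $Z_{j+1}$ to $Z_j$. This shows that $b_h,\ldots,b_{h+\mu-1}$ is a basis of $U$ modulo $Z_j$.

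Put $N=\max\{h,\,h+\mu-1\}$ and $i=k+h-N$. Then $i\geqslant\mu-1$ by~\eqref{eqflat}, and Lemma~\ref{lemperm} gives $b_N\V_i\subset U+Z_j$. We apply Claim~\ref{clspec}, substituting the identity matrix if $h=0$ and the idempotent $x_1$ if $h=1$. It follows that $g\V_i$ has dimension at most $\mu$ modulo $Z_j$. This space contains the above basis, so $U+Z_j=g\V_i+Z_j$.

Thus $U+Z_j$ is stable under all permutations fixing $g$. By Lemma~\ref{lemperm}, it equals $g\V_k+Z_j$, which proves (i) and (ii). Since $c\leqslant k$, we also have $b_{k+h}\in\V_{k+h-1}+Z_j$. Lemma~\ref{lemperm} turns this into $\V_{k+h}\subset\V_{k+h-1}+Z_j$, and (iii) follows.
\end{proof}

We fix such a $j$ and put
$$Z'=\{u\in\V:\ R_hu\subset Z_{j+1}\},\qquad Q=(\V_k+Z')/Z'.$$
As $Z'\supset Z_{j+1-h}$, property (iii) shows that every $u\in\V_{k+1}$ has a class $[u]$ in $Q$. If $u\in\V_k\cap Z'$, then $R_hu\subset Z_j$. For $h=0$ this is (ii), and for $h=1$ we use (ii) with each $x_i$ in place of $x_1$. Therefore $Eu\subset Z'$, and the rule
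$$s\cdot[u]=[su]\qquad(s\in E,\ u\in\V_k)$$
defines a $\DD$-linear action of $R$, and hence of $R\otimes K_1$, on $Q$.

The $K$-linear map $\A\to Q$ sending $w\in R$ to $w\cdot[1]$ commutes with $Y$, because $Y[1]=[y_1]$. So it extends to a $\DD$-linear homomorphism of $R$-modules $\ev:\V\to Q$, and $\ev(u)=[u]$ for $u\in\V_{k+1}$.

Let $\fk$ be the left ideal $R\cap\ker\ev$, and let $J$ now denote the annihilator of $Q$ in $R$. The whole construction is invariant under permutations, and a subspace of $R\otimes K_1$ stable under permutations is defined over $\F$. So the annihilators of $[1]$ and $Q$ in $R\otimes K_1$ are $\fk\otimes K_1$ and $J\otimes K_1$, respectively.

\begin{claim}\label{clev}
An element $v\in g\V_{k+1}$ satisfies $\ev(v)=0$ if and only if $v\in Z_{j+1}$. Also, $\fa_{k+1-h}B\subset\fk\otimes K$.
\end{claim}

\begin{proof}
The first assertion is immediate for $h=0$. If $h=1$, we use (iii) to write $v=x_1(u+z)$ with $u\in\V_k$ and $z\in Z_j\cap\V_{k+1}$. Then $\ev(v)=[x_1u]$ and $v\equiv x_1u$ modulo $Z_{j+1}$. If $x_1u\in Z_{j+1}$, then $x_1u\in Z_j\subset Z'$ by (ii). Conversely, if $x_1u\in Z'$, then $x_1^2u\in Z_{j+1}$, while $x_1^2u-x_1u\in Z_{k+2}\subset Z_{j+1}$.

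Now let $P\in\fa_{k+1-h}$. After scaling, $PB=gv'$ with $v'\in R_{\leqslant k+1}\otimes K_1\otimes K_2$. The components of $gv'$ with respect to an $\F$-basis of $K_2$ lie in $g\V_{k+1}\cap I_{k+1+h}$. By the first assertion, they belong to $\fk\otimes K_1$.
\end{proof}

So far, the relations of $A$ are only known to kill the vector $[1]$. The next step finds one that kills the whole of $Q$.

\begin{claim}\label{clelim}
There is a non-zero $P\in D$ such that $PB\in J\otimes K$.
\end{claim}

\begin{proof}
Consider the left $K[X]$-module $H=K[X]\,\fa_{k+1-h}$. Claim~\ref{clev} gives $HB\subset\fk\otimes K$. The space $\fa_{k+1-h}$ contains $k+2-h-c\geqslant c$ operators whose leading monomials have distinct exponents of $Y$, so $H$ has rank at least $c$.

We have $\dim\fa_{k+1}/\fa_k=k+2-c$, and the image of $X\fa_k$ in this quotient has dimension at least $k+1-c$. Hence $\fa_{k+1}=\fa_k+X\fa_k+KP^*$ for some $P^*$. Therefore $(H+YH)/H$ is generated by one element or is zero: it lies in the module generated by $P^*$ if $h=1$, and by $YP^*$ if $h=0$.

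Put $H_i=\{P:\ P,YP,\ldots,Y^iP\in H\}$. Multiplication by $Y$ embeds $H_0/H_1$ semilinearly in $(H+YH)/H$, and it embeds $H_i/H_{i+1}$ in $H_{i-1}/H_i$ for $i\geqslant1$. All these quotients have rank at most one, so $H_{c-1}$ contains some $P\neq0$.

Write $PB=p\,y_1^h$. Applying $\tau^{-i}$ to $Y^iPB$, we get
$$p\,y_1^h\,y_0\,y_{-1}\cdots y_{1-i}\in\fk\otimes K\qquad(0\leqslant i<c).$$
We rename all generic points by an embedding $K\to K_1$ that sends $y_{h+1-a}$ to $x_a$ for $1\leqslant a<c+h$, and we denote the image of $p$ by $p'$. Then $p'$ kills $\ev(b_h),\ldots,\ev(b_{h+c-1})$, and these vectors span $gQ$ by (i) and Claim~\ref{clev}. Thus $p'g\in J\otimes K_1$, which means that $PB\in J\otimes K$.
\end{proof}

\begin{claim}\label{clpi}
We have $\pi(J)=A$.
\end{claim}

\begin{proof}
Otherwise $J\subset I$, as $A$ is simple. Take a composition series of $Q$ for the joint action of $R$ and $\DD$. The annihilators of its factors are prime ideals whose product lies in $I$. So some factor $Q'$ has annihilator $\mathfrak{p}\subset I$. By Claims~\ref{clgrowth} and~\ref{clelim}, the algebra $R/\mathfrak{p}$ has Gelfand--Kirillov dimension at most one.

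By the theorem of Small and Warfield~\cite{SW}, a finitely generated prime algebra of Gelfand--Kirillov dimension at most one is a finite module over its centre. So the ring of central quotients of $R/\mathfrak{p}$ is central simple over a field $L$ of transcendence degree at most one over $\F$. By Tsen's theorem, it is some $\Mat_m(L)$. Non-zero central elements of $R/\mathfrak{p}$ act bijectively on $Q'$, so $\Mat_m(L)$ acts on $Q'$.

Let $e\in R$ be the unit if $h=0$ and a point of $\X$ if $h=1$. By (i) and Claim~\ref{clspec}, we have $\dim eQ'\leqslant\dim eQ\leqslant c$. Hence the rank $\rho$ of $e$ in $\Mat_m(L)$ is at most $c$. By the Amitsur--Levitzki theorem, the ring $e\,\Mat_m(L)$ satisfies the identity $s_{2\rho}(z_1,\ldots,z_{2\rho})z_0=0$, where $s_{2\rho}$ is the standard polynomial. This identity passes to $\pi(e)A\pi(e)\cong\Mat_r(\F)$, which is impossible because $\rho<r$.
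\end{proof}

\begin{claim}\label{cllength}
Condition~\eqref{eqflat} implies $\ell(\X)\leqslant k+c+2h-1$.
\end{claim}

\begin{proof}
The $T$-module $C$ generated by $(\fk\cap I)\otimes K$ is killed by both $\pi$ and $\ev$. Put
$$U=C+\sum_{a=0}^kT\,X^aB.$$
Let $U^+$ consist of all $u\in\A$ such that $(Tu+U)/U$ has finite length, with all composition factors of dimension at most $c$ over $K$. This is a $T$-module stable under the permutations fixing $x_1,\ldots,x_{k+h}$.

Some $P=\sum_{a=0}^\nu t_aX^a\in\fa_k$ has $t_\nu\neq0$ with $\nu\geqslant k-c$, and then $\deg t_\nu\leqslant c$. Claim~\ref{clev} gives $X^iPB\in C$ for all $i$, so $U^+$ contains every $X^aB$ by induction. By Lemma~\ref{lemperm}, it contains the $T$-module $G$ generated by $b_{k+h}\,J\,y_1^h$.

We have $\ev(G)=0$, and $\pi(G)=M$ by Claim~\ref{clpi}. The simple subquotients of $G/(G\cap U)$ have dimension at most $c<r$, so Lemma~\ref{lemsimple} gives $\pi(G\cap U)=M$. Thus every element of $M$ has the form $\pi(u)$ with $u\in\sum_{a=0}^kT\,X^aB$ and $\ev(u)=0$. Such a $u$ lies in $g\V_k$, so it lies in $Z_j$ by Claim~\ref{clev} and (ii). Claim~\ref{clhorner}(a) now gives $\pi(u)\in\F\X^{\leqslant j-1}\otimes K$, and~\eqref{eqhull} yields $\ell(\X)\leqslant j-1$.
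\end{proof}

\begin{claim}\label{clarea}
Let $N=\ell(\X)+2-2h$ and $m=\lceil(N+1-h)/3\rceil$. If $N>2r$, then $m<r$ and $m(N-m)\leqslant r^2$.
\end{claim}

\begin{proof}
Put $d=N-2$ and $m'=\min\{m,r\}$. By~\eqref{eqhull}, we have $d_k>0$ for all $k\leqslant d$. We are going to show that
\begin{equation}\label{eqtrap}
d_k\geqslant\min\{k+1,\ m',\ d+1-k\}\qquad(0\leqslant k\leqslant d).
\end{equation}

Suppose that this fails at some $k$. By~\eqref{eqmac}, the sequence does not increase from $k$ on. Since $d-d_k\geqslant k$, the inequality $d_i\leqslant d-i$ holds for $i=d-d_k$. Let $i$ be the largest index in $[d-d_k,\,d]$ for which it holds. Then $i<d$ and $d_{i+1}\geqslant d-i$, so
$$d_i=d_{i+1}=c,\qquad\mbox{where}\quad c=d-i\leqslant d_k<m'.$$
We have $c\leqslant k\leqslant i$ and $3c\leqslant d+2-h$, so the pair $(i,c)$ satisfies~\eqref{eqflat}. Claim~\ref{cllength} gives $\ell(\X)\leqslant d+2h-1=\ell(\X)-1$, which is absurd.

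Summing~\eqref{eqtrap}, we get $r^2\geqslant m'(N-m')$. As $N>2r$, this rules out $m'=r$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thrlen}]
Denote the asserted bound by $f(n)$. We have $f(n)\geqslant2n-2$ and $3n/\sqrt2-9/4<f(n)<3n/\sqrt2-2$, so $f(p)+f(q)+1\leqslant f(p+q)$.

If $S$ does not generate $\Mat_n(\F)$, then it has a block triangular form by Burnside's theorem. The length of a block triangular algebra with two diagonal blocks exceeds the sum of the maximal lengths for these blocks by at most one~\cite[Corollary~3]{Mar}. So this case follows by induction on $n$.

Otherwise, we apply Claim~\ref{clarea} with $h=0$ to the span of $S$ and the identity matrix. For $\ell=\ell(S)$, we get either $\ell\leqslant2n-2$ or $(\ell+3)(2\ell+3)\leqslant9n^2$. In both cases, $\ell\leqslant f(n)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thrrank}]
We can replace $\X$ by its closure and assume that $\ell=\ell(\X)$ exceeds $2r$. Claim~\ref{clarea} with $h=1$ gives $m(\ell-m)\leqslant r^2$, where $m=\lceil\ell/3\rceil$. The left-hand side increases with $\ell$. At $\ell=2r+1$ with $r=1,\ldots,9$, it equals
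$$2,\ 6,\ 12,\ 18,\ 28,\ 40,\ 50,\ 66,\ 84,$$
which always exceeds $r^2$. So $r\geqslant10$ and $\ell\geqslant21$.

If $\ell=3m$, then $2m^2\leqslant r^2-1$, because $2m^2$ is not a square. Otherwise,
$$9r^2\geqslant(\ell+1)(2\ell-1)\geqslant2\ell^2+9.$$
In both cases, $2\ell^2\leqslant9(r^2-1)$.
\end{proof}

The coefficient $3/\sqrt2$ comes only from the requirement $k\geqslant2c-2+h$ in~\eqref{eqflat}. If Claim~\ref{cllength} held for $h=0$ and all $k\geqslant c$, then~\eqref{eqtrap} would hold with $m'=n$, and Conjecture~\ref{conjPaz} would follow. We have not been able to prove this.

\begin{thebibliography}{9}

\bibitem{Dav} E.\,D. Davis, $0$-dimensional subschemes of $\mathbb{P}^2$: new application of Castelnuovo's function, \textit{Ann. Univ. Ferrara} 32 (1986), 93--107.

\bibitem{Mar} O.\,V. Markova, On the length of upper-triangular matrix algebra, \textit{Russian Math. Surveys} 60 (2005), 984--985.

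\bibitem{Papp} C.\,J. Pappacena, An upper bound for the length of a finite-dimensional algebra, \textit{J. Algebra} 197 (1997), 535--545.

\bibitem{Paz} A. Paz, An application of the Cayley--Hamilton theorem to matrix polynomials in several variables, \textit{Linear Multilinear Algebra} 15 (1984), 161--170.

\bibitem{Sh} Ya. Shitov, An improved bound for the lengths of matrix algebras, \textit{Algebra Number Theory} 13 (2019), 1501--1507.

\bibitem{SW} L.\,W. Small, R.\,B. Warfield, Jr., Prime affine algebras of Gelfand--Kirillov dimension one, \textit{J. Algebra} 91 (1984), 386--389.

\bibitem{Sp} F.\,I. Sprung, A log-log saving for matrix-algebra length and terseness, arXiv:2607.16679.

\bibitem{VGSA} I. Vorotnikov, N. Glebskii, A. Shipova, I. Afanasev, A linear upper bound in Paz's length conjecture, arXiv:2612.41381.

\end{thebibliography}

\end{document}
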